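\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\y}{\hat y}
\newcommand{\Pio}{\Pi^\circ}
\newcommand{\init}{\operatorname{in}}

\begin{document}
\title[Pl\"ucker cluster structures in positroid varieties]{Pl\"ucker cluster structures in Schubert and positroid varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a reduced plabic graph, with its boundary vertices labeled in an arbitrary order, gives a cluster structure on an open positroid variety. We also prove that, up to rescaling by frozen variables and reversing arrows, such a variety has only one cluster structure containing a seed of Pl\"ucker coordinates. Both results rest on a restriction theorem: on any positroid variety, the variables of any seed of the Grassmannian become zero or cluster monomials of a single seed. As applications, we extend the weak separation criterion for compatibility of Pl\"ucker coordinates to all positroids, and we prove a restriction theorem for every inclusion of positroid varieties.
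\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this paper is to describe the cluster structures that Pl\"ucker coordinates define on open positroid varieties. Scott \cite{Scott} showed that Postnikov's plabic graphs \cite{Pos} give seeds for the Grassmannian. Serhiyenko, Sherman-Bennett and Williams \cite[Theorems 1.5 and 1.6]{SSBW}, building on work of Leclerc \cite{Lec}, extended this to open Schubert and skew Schubert varieties. In the skew case they needed \emph{generalized} plabic graphs, whose boundary labels are permuted. This raises the following question.

\begin{question}\label{q}
Which generalized plabic graphs give a cluster structure on a given open positroid variety? How are these structures, and any others built from Pl\"ucker coordinates, related to each other?
\end{question}

Galashin and Lam \cite{GL} proved that ordinary plabic graphs give cluster structures on all open positroid varieties. Fraser and Sherman-Bennett \cite{FSB} answered the first part of Question \ref{q} for relabelings satisfying an inequality in the circular weak order. They conjectured that the resulting structures agree up to rescaling by frozen variables. Pressland \cite{Pre} proved this for the source and target labelings, as predicted in \cite{MS2}, and Wu \cite{Wu} recently proved the whole conjecture. Both proofs use categorification. M\'esz\'aros, Musiker, Sherman-Bennett and Vidinas \cite{MMSV} showed that every nonzero Pl\"ucker coordinate on an open positroid variety is a cluster monomial.

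Here we answer both parts of Question \ref{q} with no assumption on the relabeling. For the second part we do not assume that the seed comes from a graph at all. We use the theorem of \cite{GL}, but not those of \cite{FSB,Pre,Wu,MMSV}.

\subsection{Notation for positroid varieties}

Fix $0<k<n$. We work with affine cones throughout. Let $R$ be the homogeneous coordinate ring of $Gr_{k,n}$, generated by the Pl\"ucker coordinates $\Delta_I$. Positroid varieties are indexed by \emph{bounded affine permutations}: bijections $f:\Z\to\Z$ with $f(i+n)=f(i)+n$, $i\le f(i)\le i+n$, and $\sum_{i=1}^n(f(i)-i)=kn$. We write $\Pi_f$ for the cone over the positroid variety, and $\M_f$ for the set of $I$ with $\Delta_I|_{\Pi_f}\neq0$. The \emph{Grassmann necklace} consists of the sets
\[I_a(f)=\{f(j): j<a\le f(j)\}\bmod n.\]
The open positroid variety $\Pio_f\subset\Pi_f$ is the locus where all the $\Delta_{I_a(f)}$ are nonzero. Put $R_f=\C[\Pio_f]$, and let $\F_f$ be the group of Laurent monomials in the $\Delta_{I_a(f)}$. Open Schubert and skew Schubert varieties are special cases.

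A \emph{reduced generalized plabic graph} $G$ is obtained from a reduced plabic graph by applying any $\rho\in S_n$ to its boundary labels. We always use target labels of faces, and assume that they have size $k$. We identify a label $I$ with $\Delta_I|_{\Pi_f}$, and write $\Sigma_G$ for the dual quiver with these labels. Boundary faces are frozen.

If $H$ is an ordinary reduced plabic graph with trip permutation $f$, then $\A(\Sigma_H)=R_f$ by \cite{GL}. We call the seeds mutation equivalent to $\Sigma_H$ \emph{standard}; they do not depend on $H$. They have $d_f=\dim\Pi_f$ variables, and we let $N_f$ be the number of mutable ones. For the top cell we call them \emph{seeds of the Grassmannian}.

\subsection{The main results}

For a mutable vertex $q$ of a seed, let $\y_q$ be the ratio of the two monomials in the exchange relation.

\begin{definition}\label{def:similar}
A seed $\Sigma$ is \emph{similar} to a standard seed $\Sigma'$ if its frozen variables form a basis of $\F_f$, and there is a bijection $q\mapsto q'$ between the mutable vertices such that $x_q/x'_{q'}\in\F_f$ and $\y_q=(\y'_{q'})^{\pm1}$.
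\end{definition}

This is quasi-equivalence in the sense of Fraser \cite{Fra}, combined with reversal of arrows on components of the quiver. Similar seeds give the same cluster algebra and the same cluster monomials (Lemma \ref{lem:similar}).

\begin{theorem}\label{thm:graphs}
Let $\Pio_f$ be any open positroid variety and $G$ any reduced generalized plabic graph. The following are equivalent.
\begin{enumerate}
\item $\Sigma_G$ is a seed and $\A(\Sigma_G)=\C[\Pio_f]$.
\item $\Sigma_G$ is a seed similar to a standard seed.
\item The face labels of $G$ form a transcendence basis of $\C(\Pio_f)$, and the labels of the boundary faces generate $\F_f$.
\end{enumerate}
If the face labels are pairwise weakly separated, these are also equivalent to:
\begin{enumerate}
\item[(4)] All face labels lie in $\M_f$, and $G$ has $d_f$ faces, of which $N_f$ are internal.
\end{enumerate}
\end{theorem}

The two conditions in (3) are plainly necessary, so the point is that there is no other obstruction. No relation between $f$ and the trip permutation of $G$ is assumed. Appendix \ref{app} gives a graph satisfying (1) which lies outside the setting of \cite{FSB,Wu}.

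\begin{theorem}\label{thm:unique}
Let $\Sigma$ be a seed, with any quiver, such that $\A(\Sigma)=\C[\Pio_f]$. Suppose that its variables are Pl\"ucker coordinates, or more generally restrictions of cluster variables of the Grassmannian. Then $\Sigma$ is similar to a standard seed.
\end{theorem}

Apart from the direction of the arrows, this contains the comparison theorems of \cite{Pre,Wu}. Our main tool is the next theorem. For a seed $\Sigma$ of the Grassmannian, let $\Sigma|_f$ be obtained by deleting the variables that vanish identically on $\Pi_f$, freezing their neighbors, and restricting the remaining variables to $\Pi_f$.

\begin{theorem}\label{thm:restrict}
Let $\Sigma$ be any seed of the Grassmannian and $\Pi_f$ any positroid variety.
\begin{enumerate}
\item There is a standard seed $\Sigma'$ of $\Pio_f$ such that each variable of $\Sigma$ restricts to zero or to a cluster monomial of $\Sigma'$.
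\item $\Sigma|_f$ is a seed with at most $d_f$ variables, at most $N_f$ of them mutable. We have $\A(\Sigma|_f)=\C[\Pio_f]$ if and only if both bounds are attained, and in that case $\Sigma|_f$ is similar to $\Sigma'$.
\item Every standard seed of $\Pio_f$ has the form $\Sigma|_f$.
\end{enumerate}
\end{theorem}

Part (1) for a single Pl\"ucker coordinate is the theorem of \cite{MMSV}. Oh, Postnikov and Speyer \cite{OPS} observed that minors which are incompatible on the Grassmannian may become compatible on a positroid variety. Theorem \ref{thm:compat} says exactly when this happens.

\begin{remark}
One would like Theorem \ref{thm:unique} with no assumption on the variables of $\Sigma$, allowing scalar factors in Definition \ref{def:similar}. We neither prove nor disprove this stronger statement.
\end{remark}

\subsection{Outline of the paper}

Section \ref{sec:back} collects the results we quote. Section \ref{sec:init} contains two lemmas on general cluster algebras. In Section \ref{sec:restrict} we prove Theorem \ref{thm:restrict} by removing one bridge at a time. In Section \ref{sec:proofs} we combine it with total positivity and a Poisson bracket to prove Theorems \ref{thm:unique} and \ref{thm:graphs}. The applications are in Section \ref{sec:apps}.

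\section{Background on seeds and positroid varieties}\label{sec:back}

\subsection{Background on seeds}

A seed $\Sigma$ consists of algebraically independent elements $(x_i)_{i\in V}$, each mutable or frozen, and a quiver on $V$. The quiver is recorded by the integers $b_{iq}$, for $i\in V$ and $q$ mutable. We do not allow isolated mutable vertices. Mutation $\mu_q$ replaces $x_q$ by $x_q^*$, where
\[x_qx_q^*=M_q(1+\y_q),\qquad \y_q=\prod_ix_i^{b_{iq}},\qquad M_q=\prod_ix_i^{\max(-b_{iq},0)}.\]
The algebra $\A(\Sigma)$ is generated by the variables of all mutation equivalent seeds and the inverses of the frozen variables. Laurent monomials always have coefficient $1$. A \emph{cluster monomial} of $\Sigma$ is a Laurent monomial in $\Sigma$ whose mutable exponents are nonnegative. We say $\Sigma$ has \emph{full rank} if the $\y_q$ are multiplicatively independent; mutation preserves this. Reversing all arrows that meet one connected component of the mutable part changes no cluster variable.

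We use two general results.
\begin{enumerate}
\item[(C1)] Every cluster variable is a Laurent polynomial in $\Sigma$ with positive coefficients, in which the frozen variables have nonnegative exponents \cite{FZ,LS}.
\item[(C2)] If $\Sigma$ and $\Sigma'$ are mutation equivalent, then
\[x_i=(x')^{\gamma_i}F_i(\y'),\qquad \y_q=(\y')^{c_q}\prod_iF_i(\y')^{b_{iq}}.\]
The $F_i$ are polynomials with constant term $1$. The vectors $\gamma_i$ form a basis of $\Z^V$. Each vector $c_q$ is indexed by the mutable vertices and has all entries $\ge0$ or all entries $\le0$. Finally, $\sum_jc_{qj}\gamma_{ij}=\delta_{qi}$. See \cite{FZ,DWZ,NZ}.
\end{enumerate}

\begin{lemma}\label{lem:basic}
Let $q$ be a mutable vertex of $\Sigma$, and put $\A=\A(\Sigma)$.
\begin{enumerate}
\item[(a)] A Laurent monomial $x^\alpha$ is a Laurent polynomial in $\mu_q\Sigma$ if and only if $\alpha_q\ge0$. Hence the Laurent monomials lying in $\A$ are the cluster monomials, and the units of $\A$ are the nonzero scalar multiples of Laurent monomials in the frozen variables.
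\item[(b)] Let $L=\C[x_i^{\pm1}:i\ne q]$. Then $L\cap x_q\A[x_i^{-1}:i\ne q]=(1+\y_q)L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Substitute $x_q=M_q(1+\y_q)/x_q^*$. Part (a) follows because $1+\y_q$ is not a unit of $L$. For (b), if $h\in L$ and $h/x_q\in L[(x_q^*)^{\pm1}]$, then $1+\y_q$ divides $h$ in $L$. The other inclusion is the exchange relation.
\end{proof}

\begin{lemma}\label{lem:similar}
If $\Sigma$ is similar to a standard seed $\Sigma'$, then $\mu_q\Sigma$ is similar to $\mu_{q'}\Sigma'$. In particular $\A(\Sigma)=R_f$, and the two structures have the same cluster monomials.
\end{lemma}

\begin{proof}
Write $\y_q=(\y'_{q'})^{\epsilon_q}$. Then $b_{iq}=\epsilon_qb'_{i'q'}$ for mutable $i$, so $\epsilon$ is constant on components by skew-symmetry. After reversing arrows we may take $\epsilon=1$. Then $M_q/M'_{q'}\in\F_f$, so the new variables have ratio in $\F_f$. The mutation rule for the $\y$'s depends only on the mutable part of the quiver.
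\end{proof}

A Laurent monomial is \emph{primitive} if it is part of a basis of the group of Laurent monomials. Choosing such a basis shows the following.
\begin{enumerate}
\item[(B)] If $m,m'$ are primitive and $m$ is constant on $\{m'=-1\}$, then $m=(m')^{\pm1}$.
\end{enumerate}

\subsection{Background on plabic graphs and positroid varieties}

We refer to \cite{Pos} or \cite[\S2]{SSBW} for plabic graphs, trips and weak separation. We use the following facts.
\begin{enumerate}
\item[(P1)] The $\Pio_f$ are smooth, irreducible and affine, and they stratify the cone over $Gr_{k,n}$ minus the origin. The variety $\Pi_f$ is normal away from the origin, and its ideal is generated by the $\Delta_I$ with $I\notin\M_f$. We have $\Pi_g\subseteq\Pi_f$ if and only if $f\le g$ in the affine Bruhat order, and then the codimension is $\ell(g)-\ell(f)$. Bounded affine permutations form a lower order ideal. The set $I_a(f)$ is the minimum of $\M_f$ in the Gale order starting at $a$. See \cite{KLS}.
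\item[(P2)] Let $P_f$ be the set of points of $\Pio_f$ with nonnegative real Pl\"ucker coordinates. It is Zariski dense in $\Pi_f$, and $\Delta_I>0$ on $P_f$ for all $I\in\M_f$. Every $P_f$ lies in the closure of the totally positive part of the top cell \cite{Pos,KLS}.
\item[(P3)] The face labels of a reduced plabic graph for $f$ are distinct, pairwise weakly separated elements of $\M_f$. Its boundary labels are the $I_a(f)$. Every weakly separated collection is contained in the set of face labels of a reduced plabic graph for the top cell \cite{OPS}.
\item[(P4)] $R_f$ is the cluster algebra of the standard seeds \cite{GL}, and it equals its upper cluster algebra \cite{MS1,Mul1}.
\item[(P5)] The cluster variables of the Grassmannian lie in $R$, are homogeneous for the $\Z^n$-grading by columns, and include all the $\Delta_I$ \cite{Scott}.
\end{enumerate}

The ring $R$ is the intersection, over all seeds of the Grassmannian, of the rings $\C[x_{\rm mutable}^{\pm1},x_{\rm frozen}]$. Indeed, $R$ is factorial, the $\Delta_I$ are prime, and each non-frozen $\Delta_I$ is missing from some plabic seed.

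\begin{lemma}\label{lem:bridge}
Suppose $g(a)>g(a+1)$, and let $f=gs_a$, so that $\ell(f)=\ell(g)-1$. Let $H$ be a reduced plabic graph for $g$, and let $H'$ be obtained by adding an $(a\ a{+}1)$-bridge. Then $H'$ is a reduced plabic graph for $f$, and the faces of $H$ keep their labels. There is one new face; it is a boundary face and its label $p$ vanishes on $\Pi_g$. The internal faces of $H$ keep their exchange relations. At most one further face becomes internal, and it is then joined to the new face by exactly one arrow.
\end{lemma}

\begin{proof}
The trip permutation and the old labels are given in \cite[Proposition 2.5]{Kar} and \cite[\S4.1]{SSBW}. The new label $I_{a+1}(f)$ is obtained from $I_{a+1}(g)$ by replacing $g(a)$ with the smaller number $g(a+1)$. So it is not in $\M_g$, by (P1). The new face is cut off from the boundary face of $H$ between $a$ and $a+1$. It meets the rest of that face along the bridge, and its other edges separate it from boundary faces.
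\end{proof}

\begin{corollary}\label{cor:lift}
Let $\Sigma$ be a standard seed of $\Pio_f$, and $H$ a reduced plabic graph for $f$. There is a seed $\tilde\Sigma$ of the Grassmannian from which $\Sigma$ is obtained by deleting the variables that vanish on $\Pi_f$, restricting the others, and freezing some vertices. No mutable vertex of $\Sigma$ is adjacent to a deleted vertex. Each remaining variable of $\tilde\Sigma$ is given by the same Laurent polynomial in the labels of $H$ as its restriction. Moreover, the $\y_q$ are part of a basis of the group of Laurent monomials in $\Sigma$.
\end{corollary}

\begin{proof}
Add bridges to $H$ until the top cell is reached. Then perform the mutations, at internal faces of $H$, that lead from $\Sigma_H$ to $\Sigma$. It remains to check the last assertion for the Grassmannian, and it is invariant under mutation \cite[proof of Lemma 3.2]{BFZ}. In the rectangles seed \cite[\S3]{SSBW}, the rows of $(b_{iq})$ indexed by the boxes immediately southeast of the mutable boxes form a triangular matrix with diagonal entries $\pm1$.
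\end{proof}

A standard seed $\Sigma$ defines an open torus $T_\Sigma\subseteq\Pio_f$. By (P4), full rank, and \cite[Corollary 1.9]{BFZ}, the ring of regular functions on $T_\Sigma\cup\bigcup_qT_{\mu_q\Sigma}$ is $R_f$. Since $\Pio_f$ is smooth and affine, we obtain the following.
\begin{enumerate}
\item[(P6)] The complement of $T_\Sigma\cup\bigcup_qT_{\mu_q\Sigma}$ in $\Pio_f$ has codimension at least two.
\end{enumerate}

\section{Obtaining seeds from initial terms}\label{sec:init}

Let $\Sigma_0$ be a seed of full rank, and give its variables real weights $w$. For a nonzero Laurent polynomial $h$, let $w(h)$ be the lowest weight of a term, and $\init(h)$ the sum of the terms of that weight. Then $w$ extends to a valuation, and $\init$ to a multiplicative map, on rational functions. Call $h$ \emph{homogeneous} if $\init(h)=h$.

Assume that $w(\y_j)\ge0$ for all mutable vertices $j$ of $\Sigma_0$. Let $S$ be the set of those with $w(\y_j)>0$. Call a seed \emph{$S$-fixing} if it is reached from $\Sigma_0$ by mutations outside $S$. By induction, in such a seed all variables are homogeneous, and each $\y_j$ has the same weight as in $\Sigma_0$.

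The next lemma is a form of the enough $g$-pairs property of Cao and Li \cite{CL}. Closely related statements appear in work of Muller \cite{Mul2}, in Qin's theory of freezing operators \cite{Qin}, and in \cite{FL}. We give a proof because we need the precise form of part (b).

\begin{lemma}\label{lem:init}
For every seed $\Sigma$ mutation equivalent to $\Sigma_0$, there is an $S$-fixing seed $\Sigma'$ with the following properties.
\begin{enumerate}
\item[(a)] $\init(x_i)=(x')^{\gamma_i}$ for all $i$, where the $\gamma_i$ form a basis of $\Z^V$ and $\gamma_{ij}\ge0$ for all mutable $j\notin S$.
\item[(b)] If $w(\y_q)=0$, there is a mutable $j\notin S$ such that $\init(\y_q)=\y'_j$ and $\gamma_{ij}=\delta_{iq}$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that an $S$-fixing seed $\Sigma'$ \emph{fits} $\Sigma$ if each $\init(x_i)$ is a Laurent monomial in $\Sigma'$. We first show that this implies (a) and (b).

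Use the notation of (C2). The function $\init(F_i(\y'))$ is obtained by setting $\y'_s=0$ for $s\in S$. It is a monomial with constant term $1$, so it equals $1$ by full rank. Therefore $\init(x_i)=(x')^{\gamma_i}$ and $\init(\y_q)=(\y')^{c_q}$. For mutable $j\notin S$, the variables of $\mu_j\Sigma'$ are homogeneous, so $\init(x_i)$ is a Laurent polynomial in them. Lemma \ref{lem:basic}(a) gives $\gamma_{ij}\ge0$, which proves (a).

Suppose $w(\y_q)=0$. The entries of $c_q$ have a common sign, so $c_q$ vanishes on $S$. We have $\sum_jc_{qj}\gamma_{ij}=\delta_{qi}$, and the $\gamma_{ij}$ that contribute are nonnegative. Taking $i=q$ shows $c_q\ge0$. Taking $i\ne q$ shows $\gamma_{ij}=0$ for each $j$ in the support of $c_q$. The matrix $(\gamma_{ij})$ is invertible, so this support is a single vertex $j$, and $c_{qj}=\gamma_{qj}=1$. This proves (b).

It remains to find a seed that fits. The seed $\Sigma_0$ fits itself. Suppose $\Sigma'$ fits $\Sigma$, and consider
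\[\init(x_q^*)=\init(M_q)\init(1+\y_q)/\init(x_q).\]
If $w(\y_q)\neq0$, then $\init(1+\y_q)$ is $1$ or $\init(\y_q)$, so $\Sigma'$ fits $\mu_q\Sigma$. If $w(\y_q)=0$, take $j$ as in (b). The monomials $\init(x_i)$ with $i\ne q$ do not involve $x'_j$, and $\init(x_q^*)$ is $(1+\y'_j)/x'_j$ times a monomial not involving $x'_j$. So $\mu_j\Sigma'$ fits $\mu_q\Sigma$.
\end{proof}

Given a Poisson bracket, write $\{\log u,\log v\}=\{u,v\}/uv$. We call the bracket \emph{compatible} if, in every seed, all $\{\log x_i,\log x_j\}$ are real constants and no $\y_j$ has zero bracket with every function. The next lemma is a variant of a theorem of Cao \cite{Cao} on log-canonical cluster variables.

\begin{lemma}\label{lem:logcan}
Consider a cluster algebra of full rank with a compatible bracket. Let $z_1,\dots,z_r$ be cluster monomials, of possibly different seeds, such that all $\{\log z_a,\log z_b\}$ are constant. Then they are cluster monomials of a single seed.
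\end{lemma}

\begin{proof}
In any seed, and for $i\ne j$, the bracket $\{\log x_j^*,\log x_i\}$ is a constant plus $\frac{\y_j}{1+\y_j}\{\log\y_j,\log x_i\}$. It must be constant, so $\{\log\y_j,\log x_i\}=\kappa_j\delta_{ij}$ with $\kappa_j\ne0$. Since $\{\log\y_j,\log\y_i\}=\kappa_jb_{ji}$ is skew-symmetric, $\kappa$ is constant on components.

By induction, $z_1,\dots,z_{r-1}$ are cluster monomials of one seed $\Sigma_0$. Reverse arrows so that all $\kappa_j>0$ in $\Sigma_0$. Put $u=z_1\cdots z_{r-1}$, and give $x_i$ the weight $\{\log x_i,\log u\}$. Then $w(\y_j)$ is $\kappa_j$ times the exponent of $x_j$ in $u$. So Lemma \ref{lem:init} applies, and $S$ indexes the mutable variables occurring in $u$.

The derivation $\{\,\cdot\,,\log u\}$ multiplies each monomial by its weight. It has $z_r$ as an eigenvector, so $z_r=\init(z_r)$. Hence $z_r$ is a Laurent monomial in an $S$-fixing seed. So are $z_1,\dots,z_{r-1}$, and Lemma \ref{lem:basic}(a) finishes the proof.
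\end{proof}

\section{Obtaining standard seeds from the Grassmannian}\label{sec:restrict}

A rational function on $\Pi_f$ is a \emph{unit along} $\Pi_g\subseteq\Pi_f$ if it is regular and nonzero at the generic point of $\Pi_g$.

\begin{lemma}\label{lem:step}
Let $f=gs_a<g$, and let $\Sigma$ be a standard seed of $\Pio_f$. There is a standard seed $\Sigma'$ of $\Pio_g$, and an isomorphism $\iota$ from the Laurent monomials in $\Sigma$ to the Laurent monomials in $\Sigma'$ and one extra symbol $p$, with the following properties.
\begin{enumerate}
\item[(a)] A monomial $m$ is a unit along $\Pi_g$ if and only if $\iota(m)$ is free of $p$ after a fixed homomorphism to $\Z$ is applied; precisely, $\operatorname{ord}_{\Pi_g}m$ is the exponent of $p$ in $\iota(m)$. When this exponent is zero, $m|_{\Pi_g}=\iota(m)$.
\item[(b)] If $m$ is a cluster monomial, the mutable exponents of $\iota(m)$ are nonnegative.
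\item[(c)] If $\y_q$ is a unit along $\Pi_g$, then $\iota(\y_q)=\y'_j$ for some mutable $j$, and the exponent of $x'_j$ in $\iota(m)$ equals the exponent of $x_q$ in $m$, for all $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $H$, $H'$ and $p$ as in Lemma \ref{lem:bridge}. Let $L$ be the Laurent polynomial ring in the labels of $H$. Restriction to $\Pi_g$ is injective on $L$ and kills $p$. So the local ring of $\Pi_f$ along $\Pi_g$ contains the discrete valuation ring $L[p]_{(p)}$. The two rings have the same fraction field and neither is a field, so they are equal.

In $\Sigma_0=\Sigma_{H'}$, give $p$ weight $1$ and all other variables weight $0$. Then $w=\operatorname{ord}_{\Pi_g}$, and $h|_{\Pi_g}=\init(h)|_{\Pi_g}$ whenever $w(h)=0$. By Lemma \ref{lem:bridge}, $w(\y_j)=0$ for the internal faces of $H$, and $w(\y_j)=\pm1$ for the additional internal face if there is one. Reversing all arrows if necessary, which does not affect the statement, we may apply Lemma \ref{lem:init}.

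An $S$-fixing seed is reached by mutating at internal faces of $H$. It therefore consists of $p$ and of elements of $L$ that restrict to a standard seed of $\Pio_g$. Take $\Sigma'$ to be this standard seed for the $S$-fixing seed provided by Lemma \ref{lem:init}, and put $\iota=\init$. The claims now follow from that lemma and the fact that $\iota$ fixes the frozen variables of $\Sigma$, which are not mutable in $\Sigma'$.
\end{proof}

Fix a seed $\Sigma$ of the Grassmannian. Let $V_f$ be the set of vertices whose variables do not vanish identically on $\Pi_f$. A mutable vertex is \emph{$f$-interior} if it and all its neighbors lie in $V_f$. These are the mutable vertices of $\Sigma|_f$.

\begin{proposition}\label{prop:restrict}
There is a standard seed $\Sigma'$ of $\Pio_f$ with the following properties.
\begin{enumerate}
\item[(a)] For $i\in V_f$, the restriction of $x_i$ is a cluster monomial $(x')^{\alpha_i}$, and the $\alpha_i$ are part of a basis of $\Z^{d_f}$.
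\item[(b)] For each $f$-interior $q$, there is a mutable vertex $q'$ of $\Sigma'$ such that $\y_q|_{\Pi_f}=\y'_{q'}$ and $\alpha_{iq'}=\delta_{iq}$ for all $i\in V_f$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on the length. For the top cell take $\Sigma'=\Sigma$. Any other $g$ has a descent $a$, so we may assume the result for $f=gs_a<g$. Apply Lemma \ref{lem:step} to the seed obtained for $f$.

We have $V_g\subseteq V_f$, and for $i\in V_g$ the function $x_i|_{\Pi_f}$ is a unit along $\Pi_g$. So $x_i|_{\Pi_g}=\iota(x_i|_{\Pi_f})$ is a cluster monomial. Since $\iota$ is an isomorphism, the new exponent vectors are independent and span a saturated sublattice of $\Z^{d_g}\oplus\Z$. They lie in $\Z^{d_g}$, which gives (a). If $q$ is $g$-interior, then it is $f$-interior and $\y_q|_{\Pi_f}$ is a unit along $\Pi_g$. So (b) follows from Lemma \ref{lem:step}(c).
\end{proof}

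\begin{proof}[Proof of Theorem \ref{thm:restrict}]
Proposition \ref{prop:restrict}(a) gives (1). It also shows that the variables of $\Sigma|_f$ are algebraically independent, and that there are at most $d_f$ of them. By part (b), the map $q\mapsto q'$ is injective, so at most $N_f$ of them are mutable.

Suppose both bounds are attained. Then the $\alpha_i$ form a basis and $q\mapsto q'$ is a bijection. By part (b), $x_q|_{\Pi_f}\in x'_{q'}\F_f$, and the frozen variables of $\Sigma|_f$ lie in $\F_f$. They must form a basis of $\F_f$. So $\Sigma|_f$ is similar to $\Sigma'$, and it generates $R_f$.

Conversely, suppose $\A(\Sigma|_f)=R_f$. Comparing transcendence degrees gives $d_f$ variables. Comparing groups of units, using Lemma \ref{lem:basic}(a), gives $d_f-N_f$ frozen ones.

For (3), take $\tilde\Sigma$ as in Corollary \ref{cor:lift}. The $N_f$ mutable vertices of the standard seed are $f$-interior, and by (2) no other vertex is.
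\end{proof}

\section{The proofs of Theorems \ref{thm:unique} and \ref{thm:graphs}}\label{sec:proofs}

\subsection{Positivity and the Poisson bracket}

We repeatedly use the fact that \emph{a Laurent polynomial which is bounded on the positive orthant is constant}. To see this, approach a nonzero vertex of its Newton polytope along a one-parameter subgroup.

\begin{lemma}\label{lem:pos}
Let $\Sigma$ be a standard seed of $\Pio_f$. Then $P_f$ is the positive orthant of $T_\Sigma$, and it is open and closed in the real locus of $\Pio_f$. For every standard cluster monomial $z$, the functions $\partial\log z/\partial\log x_i$ are bounded on $P_f$.
\end{lemma}

\begin{proof}
By (C1), all standard seeds have the same positive orthant. It contains $P_f$ by (P2) and (P3). It is contained in $P_f$ because every nonzero Pl\"ucker coordinate is a cluster monomial, by Theorem \ref{thm:restrict}. The orthant is open, and $P_f$ is closed by definition. Finally, $z$ is a Laurent polynomial with positive coefficients, so $\partial\log z/\partial\log x_i$ is a weighted average of its exponents.
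\end{proof}

A seed of full rank determines at least one bracket with rational constants $\{\log x_i,\log x_j\}$ such that
\begin{equation}\label{eq:norm}
\{\log\y_q,\log x_i\}=\delta_{qi},
\end{equation}
and these properties persist under mutation \cite{GSV,BZ}. Fix such a bracket for the Grassmannian. It respects the $\Z^n$-grading. It preserves each ring $\C[x_{\rm mutable}^{\pm1},x_{\rm frozen}]$, and hence their intersection $R$. By Lemma \ref{lem:pos} for the top cell, and continuity, there is a constant $C$ such that
\begin{equation}\label{eq:bound}
|\{\Delta_I,\Delta_J\}|\le C\,\Delta_I\Delta_J\quad\text{at all totally nonnegative points.}
\end{equation}
If $I\notin\M_f$, then $\{\Delta_I,\Delta_J\}$ vanishes on $P_f$, and hence on $\Pi_f$. By (P1), the bracket descends to $R_f$. By Corollary \ref{cor:lift}, it is compatible with the standard seeds and satisfies \eqref{eq:norm} in each of them.

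\subsection{The proof of Theorem \ref{thm:unique}}

By Theorem \ref{thm:restrict}, each variable $x_i$ of $\Sigma$ is a cluster monomial of some standard seed. We first show that one standard seed works for all $i$.

Since $\A(\Sigma)=R_f$, the $x_i$ are coordinates on an open torus $T\subseteq\Pio_f$. They are defined over $\mathbb R$, so the positive orthant of $T$ is a connected set of real points. It contains $P_f$, which is open and closed, so it equals $P_f$. Now $\{\log x_i,\log x_j\}$ is regular on $T$. Computing it in a standard seed and using Lemma \ref{lem:pos} shows that it is bounded on $P_f$. So it is constant. By Lemma \ref{lem:logcan}, the $x_i$ are cluster monomials of a single standard seed $\Sigma'$.

Each $x'_j$ lies in $R_f$, so it is a linear combination of Laurent monomials in $\Sigma$, and hence it is one of them. Thus $\Sigma$ and $\Sigma'$ have the same group of Laurent monomials. Consider the monoid of those lying in $R_f$. By Lemma \ref{lem:basic}(a), applied to either seed, its invertible elements are freely generated by the frozen variables, and the quotient by them is the free commutative monoid on the mutable variables. So the frozen variables of $\Sigma$ form a basis of $\F_f$, and $x_q/x'_{q'}\in\F_f$ for a bijection $q\mapsto q'$.

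The ring $L$ and the ideal in Lemma \ref{lem:basic}(b) are now the same for $(\Sigma,q)$ and for $(\Sigma',q')$. So $1+\y_q$ is a unit of $L$ times $1+\y'_{q'}$. Comparing the two terms gives $\y_q=(\y'_{q'})^{\pm1}$. \qed

\subsection{The proof of Theorem \ref{thm:graphs}}

Lemma \ref{lem:similar} gives (2)$\Rightarrow$(1). Theorem \ref{thm:unique} gives (1)$\Rightarrow$(2), and (2) clearly implies (3) and (4).

Let $G$ be obtained by applying $\rho$ to an ordinary graph $G_0$ with trip permutation $g$. Write $\xi_i$ for the labels of $G_0$, and $x_i$ for the corresponding labels of $G$. Permuting columns gives an automorphism $\sigma$ of $R$ with $\sigma(\Delta_I)=\pm\Delta_{\rho(I)}$.

\begin{proof}[Proof of $(3)\Rightarrow(2)$]
Put $X=\Pio_f$ and $Y=\Pio_g$. They have the same dimension, namely the number of faces of $G$. By Corollary \ref{cor:lift}, each cluster variable of $Y$ is a Laurent polynomial in the $\xi_i$ which, read on the Grassmannian, lies in $R$. Apply $\sigma$ and restrict to $X$. The boundary labels of $G$ are units on $X$, so we obtain a dominant morphism $\phi:X\to Y$ with $\phi^*\xi_i=\pm x_i$.

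\emph{Step 1: $\phi$ is \'etale on every standard torus of $X$.} The form $\Omega=\bigwedge_id\log\xi_i$ changes only by a sign under mutation. So it is regular on $Y$, by (P6). For a standard seed $\Sigma'$ of $X$, put $J_{ij}=\partial\log x_i/\partial\log x'_j$. Then
\[\phi^*\Omega=\pm\det J\,\bigwedge_jd\log x'_j,\]
so $\det J$ is a nonzero Laurent polynomial in $\Sigma'$. Each $x_i$ is a standard cluster monomial by Theorem \ref{thm:restrict}, so $J$ is bounded on $P_f$. Hence $\det J$ is a nonzero constant. It follows that $\phi$ is \'etale on $T_{\Sigma'}$, and that $J^{-1}$ is bounded on $P_f$.

\emph{Step 2: the $x_i$ are cluster monomials of one standard seed.} Extend the bracket of $Y$ to the finite extension $\C(X)$ of $\C(Y)$. The matrix $\Lambda=(\{\log x_i,\log x_j\})$ is constant. For any standard seed $\Sigma'$, the matrix $(\{\log x'_i,\log x'_j\})$ equals $J^{-1}\Lambda(J^{-1})^{t}$. By Step 1 it is regular on $T_{\Sigma'}$, and it is real and bounded on $P_f$. So it is a real constant matrix.

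To see that this bracket is compatible, suppose that $h=\y'_j$ has zero bracket with everything. Write $dh=\sum_i h_i\,d\log x_i$. Since $h$ is invariant under scaling columns, $(h_i)$ lies in the kernel of the matrix of $\Z^n$-degrees of the $x_i$.

We claim that this kernel is spanned by the exponent vectors of the $\y_q$ of $\Sigma_G$. These vectors lie in the kernel and are independent. If $G$ has $c$ connected components, it has $n-c+1$ boundary faces, so it suffices to show that the degrees span a space of dimension at least $n-c+1$. The labels on the two sides of an edge differ by $e_a-e_b$, where $a$ and $b$ are the targets of the trips through that edge. Consecutive edges at a vertex share a trip, so these differences span a space of dimension $n-c$. A label itself has coordinate sum $k\neq 0$, and so adds one more dimension. This proves the claim.

Thus $dh=\sum_qa_q\,d\log\y_q$ for some functions $a_q$. By \eqref{eq:norm} on $Y$, we have $a_q=\{h,\log x_q\}=0$. So $h$ is constant, which is false. Lemma \ref{lem:logcan} now gives a standard seed $\Sigma'$ in which all the $x_i$ are cluster monomials. For this seed, $J$ is the matrix of exponents.

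\emph{Step 3: matching the seeds.} Let $j$ be a mutable vertex of $\Sigma'$. Let $D_j\subset T_{\mu_j\Sigma'}$ be the irreducible divisor $1+\y'_j=0$. The order of $x_i$ along $D_j$ is $J_{ij}$, and this is positive for some $i$ because $J$ is nonsingular. By Step 1, the closure of $\phi(D_j)$ is a divisor in $Y$, and it avoids the torus of $\Sigma_{G_0}$. By (P6), it meets the torus of $\mu_q\Sigma_{G_0}$ for some internal face $q$. There $\xi_q$ vanishes on it to order one, and the other $\xi_i$ are units. Since $\phi$ is \'etale, $J_{ij}=\delta_{iq}$ for all $i$.

The map $j\mapsto q$ is injective because $J$ is nonsingular. By (3), $G$ has $d_f-N_f$ boundary faces and $d_f$ faces in all, so the map is a bijection. Therefore $x_q/x'_j\in\F_f$, and $J$ is unimodular. The pullback of the exchange relation at $q$ shows that $\y_q=\pm1$ on $D_j$. Both $\y_q$ and $\y'_j$ are primitive monomials in the $x'_i$ with $i\ne j$, by Corollary \ref{cor:lift}. So (B) gives $\y_q=(\y'_j)^{\pm1}$.
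\end{proof}

\begin{proof}[Proof of $(4)\Rightarrow(2)$ for weakly separated labels]
By (P3), the labels of $G$ are among those of a reduced plabic graph $H$ for the top cell. By Theorem \ref{thm:restrict}(2), at most $d_f$ labels of $H$ lie in $\M_f$. So the variables of $\Sigma_H|_f$ are exactly the labels of $G$.

Let $q$ be an internal face of $G$. The exchange relation of $G_0$ at $q$ holds in $R$, by Corollary \ref{cor:lift}. Applying $\sigma$ shows that $x_q$ divides $M_q(1\pm\y_q)$ in $R$, where $M_q$ and $\y_q$ are computed in $G$. The quotient has $x_q$ in its denominator when written in $\Sigma_H$. So $x_q$ is mutable in $\Sigma_H$, by (C1). Lemma \ref{lem:basic}(b) and (B) then show that $\y_q$ is the exchange ratio of $\Sigma_H$ at $x_q$, or its inverse.

In particular, the neighbors of $x_q$ in $\Sigma_H$ are labels of $G$, so $q$ is $f$-interior. There are $N_f$ such faces, so by Theorem \ref{thm:restrict}(2) there are no other $f$-interior vertices. Hence $\Sigma_G$ agrees with $\Sigma_H|_f$ up to inverting some exchange ratios. The latter seed is similar to a standard one, by Theorem \ref{thm:restrict}(2).
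\end{proof}

\section{Applications}\label{sec:apps}

\subsection{Compatibility of Pl\"ucker coordinates}

Let $I,J\in\M_f$. An \emph{$(I,J)$-pairing} is a noncrossing perfect matching of the symmetric difference $I\triangle J$, drawn on a circle, in which each chord joins $I\setminus J$ to $J\setminus I$. A noncrossing perfect matching of $I\triangle J$ is \emph{allowed} if $\M_f$ contains every set formed from $I\cap J$ by adding one endpoint of each chord.

\begin{theorem}\label{thm:compat}
Let $\mathcal C\subseteq\M_f$. The $\Delta_I$ with $I\in\mathcal C$ are cluster monomials of a single standard seed of $\Pio_f$ if and only if, for all $I,J\in\mathcal C$, exactly one $(I,J)$-pairing is allowed.
\end{theorem}

For the top cell every pairing is allowed, and the condition is weak separation.

\begin{proof}
Fix $I$ and $J$. For each noncrossing perfect matching $\tau$ of $I\triangle J$, Lam \cite[\S3]{Lam1} defines a quadratic element $F_\tau\in R$, following Rhoades and Skandera \cite{RS}. At the point represented by a positively weighted plabic graph, $F_\tau$ is a positively weighted count of the double-dimer configurations whose paths give $\tau$ and whose two boundary sets intersect in $I\cap J$. If $K\cap L=I\cap J$ and $K\triangle L=I\triangle J$, then by \cite[Theorem 3.1]{Lam1},
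\[\Delta_K\Delta_L=\sum_{\tau\text{ a }(K,L)\text{-pairing}}F_\tau .\]

Let $X_\tau$ be the nonnegative point given by the graph consisting of the chords of $\tau$, white lollipops at $I\cap J$, and black lollipops elsewhere. Then $F_{\tau'}(X_\tau)\ne0$ if and only if $\tau'=\tau$. By (P1), $X_\tau\in\Pi_f$ if $\tau$ is allowed. Conversely, if $F_\tau$ is nonzero on $\Pi_f$, then a plabic graph for $f$ has a configuration giving $\tau$. Each of its paths can be divided between two dimer configurations in either of two ways, so $\tau$ is allowed. Thus the allowed $F_\tau$ are linearly independent on $\Pi_f$, and the others vanish there.

Suppose $\Delta_I\Delta_J$ is a monomial in a standard seed. For each $(I,J)$-pairing $\tau$, the ratio $F_\tau/(\Delta_I\Delta_J)$ is a Laurent polynomial with values in $[0,1]$ on $P_f$, so it is constant. By linear independence, exactly one $(I,J)$-pairing is allowed.

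For the converse, note that $\{\Delta_I,\Delta_J\}\in R$ has the same $\Z^n$-degree as $\Delta_I\Delta_J$. So it equals $\sum_\tau a_\tau F_\tau$ for some scalars $a_\tau$. If $\tau$ is not an $(I,J)$-pairing, then $\Delta_I\Delta_J$ vanishes at $X_\tau$, and \eqref{eq:bound} gives $a_\tau=0$. So if only one $(I,J)$-pairing is allowed, then $\{\log\Delta_I,\log\Delta_J\}$ is constant on $\Pi_f$. Now apply Theorem \ref{thm:restrict} and Lemma \ref{lem:logcan}.
\end{proof}

\subsection{Restriction between any two positroid varieties}

\begin{theorem}\label{thm:pairs}
Let $\Pi_g\subseteq\Pi_f$, and let $\Sigma$ be a standard seed of $\Pio_f$. There is a standard seed $\Sigma'$ of $\Pio_g$ such that every cluster monomial of $\Sigma$ which is regular at the generic point of $\Pi_g$ restricts to zero or to a cluster monomial of $\Sigma'$.
\end{theorem}

\begin{proof}
Call a pair $f\le g$ \emph{good} if for every $\Sigma$ there is a $\Sigma'$ such that the Laurent monomials in $\Sigma$ which are units along $\Pi_g$ restrict to Laurent monomials in $\Sigma'$. This relation is transitive.

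It suffices to show that every Bruhat cover $f\lessdot g$ is good. Indeed, $\Pio_f\cup\Pio_g$ is then open in $\Pi_f$ and normal. So a cluster monomial which is a unit along $\Pi_g$ restricts to a regular function on $\Pio_g$, which is a cluster monomial by Lemma \ref{lem:basic}(a). The theorem follows by iterating along a saturated chain.

Covers with $f=gs_a$ are good by Lemma \ref{lem:step}. Reversing the order of the columns permutes the positroid varieties, and it exchanges left and right multiplication by simple reflections. By Theorem \ref{thm:unique}, it takes standard seeds to seeds similar to standard ones. So covers with $f=s_ag$ are good as well.

For a general cover we use induction on $\ell(g)$. Choose $s=s_a$ with $sg<g$. We may assume $sg\neq f$. The lifting property of the Bruhat order then gives $sf<f$ and $sf\lessdot sg$. Let the additive group $\mathbb G_a$ act by adding multiples of column $a+1$ to column $a$, with indices modulo $n$. Whenever $sh<h$, the set $\mathbb G_a\cdot\Pi_h$ is dense in $\Pi_{sh}$; this is the effect of adding a bridge \cite[\S7]{Lam2}.

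We claim that every face label $I$ of a reduced plabic graph for $f$ satisfies $a\in I\Rightarrow a+1\in I$. Put $c=f^{-1}(a)$. Since $f^{-1}(a+1)<c$, the set $I_c(f)$ contains $a+1$ but not $a$, and $a$ precedes $a+1$ in the order starting at $c$. By (P1), the first element of $I\triangle I_c(f)$ in this order lies in $I_c(f)$ and the last lies in $I$. If $a\in I$ and $a+1\notin I$, these two elements together with $a$ and $a+1$ contradict weak separation. This proves the claim.

So the face labels are $\mathbb G_a$-invariant. By Corollary \ref{cor:lift}, the variables of $\Sigma$ lift to $\mathbb G_a$-invariant variables of one seed of the Grassmannian. By Theorem \ref{thm:restrict}, the lifts restrict to monomials in one standard seed of $\Pio_{sf}$.

Let $m$ be a Laurent monomial in $\Sigma$ which is a unit along $\Pi_g$. Let $\tilde m$ be the same monomial in the lifts, viewed on $\Pi_{sf}$. It restricts to $m$ on $\Pi_f$. Each component of its divisor is $\mathbb G_a$-stable, so the only one that can contain $\Pi_g$ is $\Pi_{sg}$. By normality, one of $\tilde m^{\pm1}$ is regular at the generic point of $\Pi_g$. It does not vanish there, because $m^{\pm1}$ does not. So $\tilde m$ is a unit along $\Pi_g$, with the same restriction as $m$. The covers $sf\lessdot sg$ and $sg\lessdot g$ are good, so $f\lessdot g$ is good.
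\end{proof}

\appendix
\section{A plabic seed which is not weakly separated}\label{app}

Let $\Pi_f\subset Gr_{2,5}$ be defined by $\Delta_{45}=0$, so that the trip permutation is $(3,4,1,5,2)$. It has a reduced plabic graph with boundary labels $12,23,34,14,15$ and internal label $13$. The exchange ratio is $\Delta_{12}\Delta_{34}/(\Delta_{23}\Delta_{14})$, up to the sign convention.

Exchange the boundary vertices $1$ and $3$. The resulting graph $G$ has the same trip permutation. Its boundary labels are $23,12,14,34,35$, and its internal label is $13$. On $\Pi_f$ we have $\Delta_{35}=\Delta_{34}\Delta_{15}/\Delta_{14}$, so $G$ satisfies condition (3) of Theorem \ref{thm:graphs} and gives a cluster structure.

However, $14$ and $35$ are not weakly separated. For the relabelings treated in \cite{FSB,Wu}, weak separation is necessary for a cluster structure, so this relabeling is not among them. The exchange ratio of $G$ is the inverse of the original one, so the sign in Definition \ref{def:similar} is needed. Finally, of the two $(14,35)$-pairings $\{13,45\}$ and $\{15,34\}$, only the first is allowed, in agreement with Theorem \ref{thm:compat}.

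\end{document}
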